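\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\varepsilon}
\newcommand{\UM}{\mathrm{UM}}
\newcommand{\Z}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Phase Transitions for Ramsey Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of Ramsey partitions finds, in an $n$-point metric space $X$, a large subset $Y$ and an ultrametric on $X$ that approximates within a factor $D$ every distance from $Y$ to the whole of $X$. Naor and Tao showed that subsets of polynomial size cannot be guaranteed when $D<3$. We prove that the threshold for polynomial size is exactly $5$, and that it stays at $5$ when ultrametrics are replaced by trees or by Hilbert space. Consequently, Ramsey tree covers of stretch below $5$ may need $n^{1-o(1)}$ trees. A second transition occurs at $3$. Below it only a bounded number of points can be guaranteed, while for ultrametrics and $3<D<11/3$ the correct size is $\exp(\Theta((\log\log n)^2))$.
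\end{abstract}

\section{Introduction}

Let $(X,d)$ be a finite metric space, $\Z$ a class of metric spaces and $D\ge1$. We say that $Y\subseteq X$ is {\em $D$-served} in $\Z$ if there are $Z\in\Z$ and $f:X\to Z$ such that
\begin{equation}\label{eq:served}
d(x,y)\le d_Z(f(x),f(y))\le D\,d(x,y)\qquad\text{for all } x\in X,\ y\in Y .
\end{equation}
Let $S_\Z(D,n)$ be the largest integer $s$ such that every finite metric space with at least $n$ points has a $D$-served subset of size $s$. We write $S_\UM$ when $\Z$ is the class of ultrametrics, and $S_p$ when $\Z=\{L_p\}$. Finite ultrametrics embed isometrically in $L_p$ for $1\le p\le2$, so $S_\UM\le S_p$ in this range. Ultrametrics are tree metrics, and tree metrics embed isometrically in $L_1$, so the corresponding function for trees lies between $S_\UM$ and $S_1$.

If \eqref{eq:served} is required only for $x,y\in Y$, we obtain the metric Ramsey problem of Bourgain, Figiel and Milman \cite{bfm}. That problem has a phase transition at distortion $2$, found by Bartal, Linial, Mendel and Naor \cite{blmn}. Below $2$ the guaranteed size is logarithmic, and above $2$ it is polynomial. We will use their result in the following form. A {\em $k$-HST} is an ultrametric on the leaves of a rooted tree, in which the distance between two leaves is the label of their least common ancestor, and labels decrease by a factor of at least $k$ from parent to child.

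\begin{theorem}[\cite{blmn}]\label{thm:blmn}
For every $\alpha>2$ and $k\ge1$ there is $\theta>0$ such that every $n$-point metric space has a subset of size at least $n^\theta$ carrying a $k$-HST metric $\rho$ with $d\le\rho\le\alpha d$.
\end{theorem}

The stronger requirement \eqref{eq:served} is what the Ramsey partitions of Mendel and Naor \cite{mn} provide. They proved that $S_\UM(D,n)\ge n^{1-O(1/D)}$. Control of the distances to {\em all} points is what makes this useful for distance oracles \cite{mn}, routing \cite{acefn} and tree covers \cite{bfn}; for recent developments see \cite{fz,ppt}. Mendel and Naor asked whether their approach could reach the transition at $2$. Naor and Tao \cite[Section 1.1]{nt} showed that Ramsey partitions cannot do so. Using the space lower bound for distance oracles of Thorup and Zwick \cite{tz}, they proved that served sets may have size only $n^{o(1)}$ when $D<3$. They also noted that the argument of \cite{mn} can be tuned to give the exponent $1-16/(D-2)$. This leaves open the distortion at which served sets of polynomial size first appear. Here we determine it.

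\begin{theorem}\label{thm:main}
Let $1\le p\le2$ and let $n$ be sufficiently large. The following hold, with positive constants $c,C$ that depend only on $D$.
\begin{enumerate}
\item If $D<3$, then $S_p(D,n)\le C$.
\item If $3<D<5$, then
\[
e^{c(\log\log n)^2}\le S_\UM(D,n)\le S_p(D,n)\le e^{C\sqrt{\log n\,\log\log n}} .
\]
\item If $D>5$, then $S_\UM(D,n)\ge n^{c}$.
\end{enumerate}
\end{theorem}

Part 3 is essentially known. It follows from Theorem~\ref{thm:blmn} by attaching every point to its nearest neighbor in $Y$, as in \cite[Lemma 4.1]{mn} and in the terminal embeddings of Elkin, Filtser and Neiman \cite{efn}. The main point is that this simple argument is optimal. The middle range has no counterpart in the ordinary metric Ramsey problem, and just above $3$ we can identify its order of growth.

\begin{theorem}\label{thm:sharp}
For every $3<D<11/3$, $\;S_\UM(D,n)=\exp\left(\Theta\left((\log\log n)^2\right)\right)$, with implied constants depending on $D$.
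\end{theorem}

A {\em Ramsey tree cover} of stretch $D$ \cite{bfn} is a family of weighted trees, each containing $X$ and dominating $d$, in which every $y\in X$ has a home tree that stretches all distances from $y$ by at most $D$.

\begin{corollary}\label{cor:cover}
For $D>5$, every $n$-point metric space has a Ramsey tree cover of stretch $D$ with $O(n^{1-c(D)})$ trees, where $c(D)>0$. For $D<5$ there are arbitrarily large $n$-point spaces that need $n^{1-o(1)}$ trees.
\end{corollary}

The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. In the last section we treat ultrametrics that must dominate all distances, for which the threshold moves to $6$, and list the cases that we have not resolved. All balls are closed, and a set is {\em $s$-separated} if its nonzero distances are at least $s$.

\section{The Constructions}\label{sec:upper}

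The examples are assembled from two ingredients.
\begin{itemize}
\item The first is a form of the metric composition of \cite{blmn}. Let $W$ be a metric space, and let $M\subseteq W$ be such that each point of $M$ is at distance at least $1/2$ from all other points of $W$. Let $T$ have diameter at most $1$. The space $W[M\leftarrow T]$ is obtained by replacing each point of $M$ by a copy of $T$. Distances within a copy are those of $T$, and all other distances are inherited from $W$. The assumptions on $M$ and $T$ give the triangle inequality.

\item The second is an expander. Given $\e>0$, fix an $\ell$-regular bipartite graph $F$ with sides $U,V$ of size $N\ge\ell^3/\e$, whose normalized biadjacency matrix has second singular value at most $\e$. Such graphs exist for a suitable $\ell=\ell(\e)$, see \cite{hlw}. Since $N\ge \ell^3/\e$, all but an $\e$ fraction of the pairs in $U\times V$ are at distance at least $5$ in $F$.
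\end{itemize}

The idea is as follows. Take a random graph with distance $1$ on edges and $2$ on non-edges, and add for each small clique a {\em hub} at distance $1/2$ from its members. A hub is at distance $5/2$ from a vertex that has no neighbor in its clique. Any large set of vertices contains a pattern on which $L_p$ cannot distinguish these two distances on average, and this accounts for the ratio $5$. The difficulty is that the hubs may themselves be served. For Theorem~\ref{thm:main} it is enough to make them rare by composition. For Theorem~\ref{thm:sharp} we place the hubs inside a smaller example of the same kind.

\subsubsection*{Some terminology}

\begin{enumerate}
\item For $a>0$, the space $a\cdot T$ is $T$ with all distances multiplied by $a$.
\item A property of subsets of metric spaces is {\em hereditary} if it is invariant under isometries and scaling, and if $Y\cap X'$ has it in $X'$ whenever $Y$ has it in $X$ and $X'\subseteq X$. Being $D$-served in $L_p$ is hereditary.
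\item A set $Y\subseteq X$ is {\em free} if there are no $y_1,y_2,y_3\in Y$, $u_1,u_2\in X$ and $t>0$ with
\begin{equation}\label{eq:link}
d(y_1,u_1),\,d(u_1,y_2),\,d(y_2,u_2),\,d(u_2,y_3)\le t
\quad\text{and}\quad d(y_1,y_3)\ge \tfrac83t .
\end{equation}
This property is hereditary as well.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Fix a hereditary property. Suppose that subsets of $W$ with this property have at most $a$ points in $M$ and at most $b$ points outside $M$, and that such subsets of $T$ have at most $c$ points. Then such subsets of $W[M\leftarrow T]$ have at most $ac+b$ points.
\end{lemma}
\begin{proof}
Let $Y$ have the property. Choose one point from each copy of $T$, taking it from $Y$ whenever possible. Together with $W\setminus M$ these points form an isometric copy of $W$. Hence $Y$ meets at most $a$ copies of $T$ and has at most $b$ points outside all the copies. Each copy contains at most $c$ points of $Y$.
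\end{proof}

The expander is used through the standard Poincar\'e inequality.

\begin{lemma}\label{lem:expander}
Let $Y\subseteq X$ be $D$-served in $L_p$, $1\le p\le2$. Let $x_u\in X$ $(u\in U)$ and $y_v\in Y$ $(v\in V)$. Suppose that $d(x_u,y_v)\le a$ when $uv$ is an edge of $F$, and $d(x_u,y_v)\ge b$ when $u,v$ are at distance at least $5$ in $F$. Then $D\ge(1-\e)^2b/a$.
\end{lemma}
\begin{proof}
Let $f$ be as in \eqref{eq:served}. By Schoenberg's theorem \cite{sch} there are vectors $\xi_u,\eta_v$ in Hilbert space with $\|\xi_u-\eta_v\|^2=\|f(x_u)-f(y_v)\|_p^p$. Let $\bar\xi,\bar\eta$ be their means and $\sigma_U^2,\sigma_V^2$ their variances. The average of $\|\xi_u-\eta_v\|^2$ over $U\times V$ is
\[
I=\sigma_U^2+\sigma_V^2+\|\bar\xi-\bar\eta\|^2 ,
\]
and $I\ge(1-\e)b^p$. The average over the edges equals $I$ minus twice the edge average of $\langle\xi_u-\bar\xi,\eta_v-\bar\eta\rangle$. It is therefore at least $I-2\e\sigma_U\sigma_V\ge(1-\e)I$. It is also at most $(Da)^p$. Thus $(Da)^p\ge(1-\e)^2b^p$.
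\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $D<3$, and choose $\e$ with $3(1-\e)^2>D$. Take a uniformly random bipartite graph with $n$ vertices on each side. Give distinct vertices on the same side distance $2$, edges distance $1$, and the remaining pairs distance $3$. This is a metric. With probability at least $1-2(2n)^N(1-2^{-N})^n$, which tends to $1$, every subset of every $N$ vertices on one side is the trace of the neighborhood of some vertex on the other side. Fix such a graph. If a served set had $N$ points on one side, we could label them by $V$ and apply Lemma~\ref{lem:expander} with $a=1$ and $b=3$, a contradiction. So served sets have fewer than $2N$ points.

Now let $D<5$, and choose $\e$ with $5(1-\e)^2>D$. Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent if they have a common neighbor in $F$. By \cite[Proposition 1]{low}, for every large $q$ there is a graph $G$ on $q$ vertices in which every $s=O(\log q)$ vertices contain an induced copy of $\Gamma$. Let $M$ be its vertex set, with distance $1$ on edges and $2$ on non-edges. For each $\ell$-clique $K$ of $G$ add a hub, joined to the members of $K$ by edges of length $1/2$, and let $B$ be the resulting shortest path metric. Passing through a hub costs the same as an edge of $G$. Hence distances in $M$ are unchanged, $\diam B\le3$, and
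\[
d(K,y)=\tfrac12+\min_{y'\in K}d(y',y)\qquad(y\in M).
\]

A served subset of $B$ has fewer than $s$ points in $M$. Otherwise it contains an induced copy $\{y_v\}_{v\in V}$ of $\Gamma$. The neighbors of $u\in U$ form an $\ell$-clique in this copy; let $x_u$ be its hub. Then $d(x_u,y_v)=1/2$ when $uv$ is an edge of $F$. If $u,v$ are at distance at least $5$ in $F$, then $y_v$ is neither in the clique nor adjacent to any of its members, so $d(x_u,y_v)=5/2$. This contradicts Lemma~\ref{lem:expander}.

Let $B_0$ be a single point and $B_{h+1}=B[M\leftarrow\frac13\cdot B_h]$. All these spaces have diameter at most $3$, so the definition is valid, and $|B_h|\ge q^h$. There are at most $q^\ell$ hubs in $B$. By Lemma~\ref{lem:comp} and induction, served subsets of $B_h$ have at most $2s^hq^\ell$ points. It remains to take $q=\lceil\exp\sqrt{\log n\log\log n}\,\rceil$ and $h=\lceil\log n/\log q\rceil$.
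\end{proof}

In the next construction the hubs of a graph on $q$ vertices are hosted by three composed copies of an example on about $q^{2/3}$ vertices. The recursion therefore ends after $O(\log\log q)$ steps. Put
\[
e_0=2,\qquad e_{j+1}=\lfloor3e_j/2\rfloor,\qquad a_j=4e_j^2,\qquad \varphi_j=\prod_{i=0}^j4a_i^2 .
\]
Then $(3/2)^j+1\le e_j\le2(3/2)^j$, and $\log\varphi_j=O(j^2)$ for $j\ge1$.

\begin{lemma}\label{lem:W}
For every $j\ge0$ there are a metric space $W_j$ and a set $M_j\subseteq W_j$ of size $2^{e_j}$ with the following properties.
\begin{enumerate}
\item[(a)] All nonzero distances in $W_j$ lie in $[3^{-j},4/3]$.
\item[(b)] $M_j$ is $1$-separated, and its points are at distance at least $1/2$ from $W_j\setminus M_j$.
\item[(c)] A free subset of $W_j$ has at most $a_j$ points in $M_j$, and at most $\varphi_j$ points in all.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_0=M_0$ be four points at mutual distance $1$. Given $W_j$, let $T_0$ be a single point and $T_{i+1}=\frac34\cdot W_j[M_j\leftarrow T_i]$. Each $T_i$ has diameter at most $1$. Since $(3/4)^3>1/3$, the space $T=T_3$ is $3^{-j-1}$-separated, and it contains a $\frac13$-separated set $Q$ of size $|M_j|^3=2^{3e_j}$. By Lemma~\ref{lem:comp}, free subsets of $T$ have at most $(a_j^2+a_j+1)\varphi_j\le3a_j^2\varphi_j$ points.

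By Erd\H{o}s's bound \cite{erdos}, there is a graph $G$ on a set $M_{j+1}$ of $2^{e_{j+1}}$ new points with no clique and no independent set of size $2e_{j+1}$. It has fewer than $2^{2e_{j+1}}\le|Q|$ edges, so we may assign distinct points of $Q$ to its edges. For $y\in M_{j+1}$ let $Q_y$ be the set of points assigned to the edges at $y$. On $W_{j+1}=M_{j+1}\cup T$ keep the metric of $T$, give the edges of $G$ length $1$ and the non-edges length $4/3$, and put
\[
d(y,w)=\tfrac12+\min\left\{\tfrac13,\,d(w,Q_y)\right\}\qquad(y\in M_{j+1},\ w\in T),
\]
with $d(w,\emptyset)=\infty$.

We check the triangle inequality on mixed triples. For $y\in M_{j+1}$ and $w,w'\in T$, the function $d(y,\cdot)$ is $1$-Lipschitz on $T$, and $d(w,w')\le1\le d(y,w)+d(y,w')$. For distinct $y,y'\in M_{j+1}$ and $w\in T$, we have $|d(y,w)-d(y',w)|\le1/3$ and $d(y,w)+d(y',w)\ge1$. If $y,y'$ are not adjacent, then $Q_y$ and $Q_{y'}$ are disjoint subsets of $Q$. Hence $d(w,Q_y)+d(w,Q_{y'})\ge1/3$, and so $d(y,w)+d(y',w)\ge4/3$.

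Properties (a) and (b) are now clear. The point assigned to an edge is at distance $1/2$ from both its ends. Thus an induced path $y_1y_2y_3$ of $G$ satisfies \eqref{eq:link} with $t=1/2$. A free set therefore induces in $G$ a disjoint union of cliques, which has at most $(2e_{j+1})^2=a_{j+1}$ vertices. Its total size is at most $a_{j+1}+3a_j^2\varphi_j\le\varphi_{j+1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Choose $0<\e<1$ with $1+\frac{8}{3(1+\e)}>D$. Let $j=O(\log\log n)$ be the least integer with $2^{e_j}\ge n$. Put $\mu=\e3^{-j}$ and $P=\{0,\mu,2\mu,\dots,\lceil2/\mu\rceil\mu\}\subset\mathbb R$. Let $X=W_j\times P$, with the sum of the two metrics.

Let $Y\subseteq X$ be $D$-served by a map $f$ into an ultrametric space $(Z,\rho)$. We claim that for each $b\in P$, the part of $Y$ in $W_j\times\{b\}$ is free in this copy of $W_j$. Suppose that \eqref{eq:link} holds there. We may take $t$ to be the largest of the four distances on the left of \eqref{eq:link}, so that $3^{-j}\le t\le1/2$. There is $b'\in P$ for which $t'=|b-b'|$ lies in $[t,(1+\e)t]$. Let $w$ be obtained from $y_1$ by changing its second coordinate to $b'$. In the sequence
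\[
w,\ y_1,\ u_1,\ y_2,\ u_2,\ y_3
\]
any two consecutive points are within distance $t'$, and one of them belongs to $Y$. By \eqref{eq:served} and the ultrametric inequality,
\[
t'+\tfrac83t\le d(w,y_3)\le\rho(f(w),f(y_3))\le Dt' ,
\]
contrary to the choice of $\e$. Hence $|Y|\le|P|\varphi_j=\exp(O(j^2))$.
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

Fix a finite metric space $X$ and $D>3$. For $y,y'\in X$ define the {\em meeting radius}
\[
m(y,y')=\min_{x\in X}\max\{d(x,y),d(x,y')\},
\]
so that $d/2\le m\le d$. Call $Y\subseteq X$ {\em good} if it carries an ultrametric $\sigma$ with $\sigma\le m$ and $d\le(D-1)\sigma$. The following lemma is a version of the nearest neighbor extension of \cite{mn,efn}.

\begin{lemma}\label{lem:extend}
A nonempty good set is $D$-served by an ultrametric, and also by a tree that dominates $d$ on all of $X$.
\end{lemma}
\begin{proof}
For $x\in X$ let $\pi(x)$ be a nearest point of $Y$, and let $t(x)=d(x,Y)$. For $x\neq x'$ put
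\[
\rho(x,x')=D\max\{\sigma(\pi(x),\pi(x')),\,t(x),\,t(x')\}.
\]
This is an ultrametric. Let $y\in Y$ and $x\ne y$. Then
\[
d(x,y)\le t(x)+(D-1)\sigma(\pi(x),y)\le\rho(x,y).
\]
Both $\pi(x)$ and $y$ are within distance $d(x,y)$ of $x$. Hence $t(x)\le d(x,y)$ and $\sigma(\pi(x),y)\le m(\pi(x),y)\le d(x,y)$, which gives $\rho(x,y)\le Dd(x,y)$.

For the second claim, realize $(D-1)\sigma$ as a tree metric and join each $x\notin Y$ to $\pi(x)$ by an edge of length $t(x)$. This tree dominates $d$. The distance in it from $x$ to $y\in Y$ is the middle term of the last display, which is at most $Dd(x,y)$.
\end{proof}

Fix $0<\e<1/10$ with $2(1+3\e)/(1-2\e)\le D-1$, and put
\[
\lambda=1+\e,\qquad \Lambda=4/\e,\qquad \Phi=16/\e^3 .
\]
Note that $2\lambda^4\le D-1$. All constants in this section depend only on $\e$. Good sets will come from two sources.

\begin{lemma}\label{lem:good}
\begin{enumerate}
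\item[(a)] If $Y$ lies in a ball of radius $\lambda^4s$, and $m(y,y')>s$ for all distinct $y,y'\in Y$, then $Y$ is good.
\item[(b)] Let $z_1,\dots,z_k$ have mutual distances in $[\Delta,\lambda\Delta]$, and let $Y_i\subseteq B(z_i,\e\Delta)$ be good. Then the $Y_i$ are disjoint and their union is good.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\sigma=s$ on all pairs of distinct points. For (b), distances between different sets $Y_i$ lie in $[(1-2\e)\Delta,(1+3\e)\Delta]$. Give these pairs the value $\sigma=(1-2\e)\Delta/2$. Within each $Y_i$ we have $\sigma\le d\le2\e\Delta\le(1-2\e)\Delta/2$, so the result is an ultrametric.
\end{proof}

Informally, the argument runs as follows. If a ball contains many separated points but no large good set, then by (a) many pairs of these points have a small meeting radius. At a suitable radius no point of $X$ can be the meeting point of many of these pairs, again by (a). So the meeting points form a larger set, which clusters at a smaller scale. After a bounded number of such steps, either these clusters concentrate in one small ball, which an extremal choice will exclude, or there are many distant clusters and we may recurse in each of them. The next lemma is a single step.

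\begin{lemma}\label{lem:step}
There is a constant $0<\beta<1$ with the following property. Let $H\subseteq X$ be nonempty, $(r/\Phi)$-separated, and covered by at most $e^{-g}|H|$ balls of radius $r$. Suppose that no good subset of $H$ has more than $L$ points, where $\log(4L^2)\le\beta g$. Then there are $r'\in[r/(4\Phi),r/\lambda]$ and an $(\e r'/2)$-separated set $H'\subseteq X$ such that
\[
|H'|\ge e^{\beta g}|H| ,
\]
and $H'$ is covered by at most $e^{-\beta g}|H'|$ balls of radius $r'$ with centers in $H$.
\end{lemma}
\begin{proof}
Let $T$ be the least integer with $\lambda^{T+4}>2\Phi$, and put $\beta=4^{-T}/2$. For $0\le i\le T$ put $s_i=r\lambda^{i-T-4}$ and $\tau_i=4^i\beta g$. Let $I_i$ be the largest size of a subset of $H$ all of whose pairs have meeting radius greater than $s_i$.

Since $m\ge d/2\ge r/(2\Phi)>s_0$ on pairs of distinct points of $H$, we have $I_0=|H|$. Since $r=\lambda^4s_T$, Lemma~\ref{lem:good}(a) applies in each of the covering balls, and gives
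\[
I_T\le Le^{-g}|H|\le e^{-g/2}|H|=e^{-\tau_T}|H| .
\]
So there is $i<T$ such that, with $s=s_i$ and $\tau=\tau_i$,
\[
I_i>e^{-\tau}|H|\qquad\text{and}\qquad I_{i+1}\le e^{-4\tau}|H| .
\]
Let $A\subseteq H$ attain $I_i$. Join two points of $A$ when their meeting radius is at most $\lambda s$. This graph has independence number at most $I_{i+1}\le e^{-3\tau}|A|$. By Tur\'an's theorem it has at least $|A|(e^{3\tau}-1)/2\ge|A|e^{3\tau}/4$ edges.

Fix a maximal $(\e s)$-separated subset of $X$, and put $r'=\lambda^2s\ge\lambda s+\e s$. For each edge choose a point of this subset within distance $r'$ of both ends, and let $H'$ be the set of chosen points. By Lemma~\ref{lem:good}(a), a ball of radius $r'$ contains at most $L$ points of $A$. Hence no point is chosen more than $L^2$ times. As $\tau\ge\beta g\ge\log(4L^2)$, we obtain
\[
|H'|\ge\frac{e^{3\tau}|A|}{4L^2}\ge e^{2\tau}|A|\ge e^{\tau}|H| .
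\]
The balls of radius $r'$ around the points of $A$ cover $H'$, and there are at most $e^{-2\tau}|H'|$ of them. Finally, $\e s\ge\e r'/2$, and $r/(4\Phi)\le s_0\le r'\le\lambda^2s_{T-1}\le r/\lambda$.
\end{proof}

Call a triple $(A,z,r)$ a {\em cluster} if $A\subseteq B(z,r)$ and $A$ is $(r/\Phi)$-separated. In order to use Lemma~\ref{lem:good}(b) recursively, we need a good set that stays close to a given cluster.

\begin{lemma}\label{lem:cluster}
There is a constant $c>0$ such that for every $E\ge1$ and every cluster $(A,z,r)$ with $|A|\ge e^E$, the ball $B(z,\Lambda r)$ contains a good set of size at least $\psi(E)=\exp(c(\log E)^2)$.
\end{lemma}
\begin{proof}
Let $J$ be the least integer with $\lambda^J\ge\Lambda^2$. Below, $E_0$ is a sufficiently large constant, chosen independently of $c\le1$. Any two points form a good set, with $\sigma=d/2$. So the lemma holds for $E\le E_0$ when $c$ is small enough. Let $E>E_0$, and assume the lemma for all values in $[1,E/2]$.

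Among the clusters $(A',z',r')$ with $B(z',\Lambda r')\subseteq B(z,\Lambda r)$, choose one with $|A'|$ as large as possible. Replacing $(A,z,r)$ by it, we may assume that
\begin{equation}\label{eq:max}
|A'|\le|A|\quad\text{for every cluster $(A',z',r')$ with } B(z',\Lambda r')\subseteq B(z,\Lambda r).
\end{equation}
Put $g=\log|A|\ge E$. Suppose for a contradiction that the largest good subset of $B(z,\Lambda r)$ has size $L<\psi(E)$. Then $\log(4L^2)\le\beta^Jg$, since $E>E_0$.

Start with $H_0=A$ and $r_0=r$; this set is covered by $1=e^{-g}|H_0|$ ball. Apply Lemma~\ref{lem:step} $J$ times, with $g,\beta g,\dots,\beta^{J-1}g$ in the role of $g$, to obtain sets $H_j$ and radii $r_j$. The hypotheses hold at each step. Indeed, $\e r_j/2\ge r_j/\Phi$, and since $\sum_{j\ge1}r_j\le r/\e$, all the sets $H_j$ lie in $B(z,\Lambda r/2)$. At the end,
\[
(4\Phi)^{-J}r\le r_J\le r/\Lambda^2\qquad\text{and}\qquad|H_J|\ge e^{\beta g}|A| .
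\]
Moreover, $H_J$ is $(\e r_J/2)$-separated, and it is covered by at most $e^{-\beta^Jg}|H_J|$ balls of radius $r_J$ with centers in $B(z,\Lambda r/2)$.

Put $R=\Lambda r_J/\e$. Then $2R/\Phi=\e r_J/2$ and $2\Lambda R\le\Lambda r/2$. Thus for every $x\in B(z,\Lambda r/2)$, the triple $(H_J\cap B(x,2R),x,2R)$ is a cluster to which \eqref{eq:max} applies. Consequently
\begin{equation}\label{eq:spread}
|H_J\cap B(x,2R)|\le|A|\le e^{-\beta g}|H_J| .
\end{equation}

Call a ball of the cover of $H_J$ {\em heavy} if it contains at least $\frac12e^{\beta^Jg}$ points of $H_J$. The heavy balls cover at least half of $H_J$. Let $Q$ be a maximal $R$-separated set of centers of heavy balls. Every heavy ball lies in $B(x,2R)$ for some $x\in Q$, so \eqref{eq:spread} gives $|Q|\ge\frac12e^{\beta g}$.

The nonzero distances in $Q$ lie between $R$ and $\Lambda r\le(4\Phi)^JR$. Color each pair by the integer part of $\log_\lambda(d/R)$. The number of colors is bounded by a constant. By the exponential bound in Ramsey's theorem, there is $Q'\subseteq Q$ of size at least $c_1E$, for a constant $c_1>0$, whose nonzero distances lie in $[\Delta,\lambda\Delta]$ for some $\Delta\ge R$.

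Put $c_2=\beta^J/2$. For each $x\in Q'$, the triple $(H_J\cap B(x,r_J),x,r_J)$ is a cluster with at least $e^{c_2E}$ points, and $1\le c_2E\le E/2$. By induction, $B(x,\Lambda r_J)$ contains a good set of size at least $\psi(c_2E)$. These balls lie in $B(z,\Lambda r)$, and their radius is $\e R\le\e\Delta$. Lemma~\ref{lem:good}(b) now gives
\[
L\ge c_1E\,\psi(c_2E)\ge c_1E^{\,1-2c\log(1/c_2)}\,\psi(E)\ge\psi(E),
\]
provided that $c\le1/(4\log(1/c_2))$ and $E_0\ge c_1^{-2}$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Let $|X|\ge n$. By Lemma~\ref{lem:extend} it suffices to find a large good set. If $D>5$, apply Theorem~\ref{thm:blmn} with $\alpha=(D-1)/2$. The resulting subset is good, since $\sigma=\rho/(D-1)\le d/2\le m$.

For general $D>3$ we use the alternative between a vertex of high degree and a large binary subtree, as in \cite{dich}. Apply Theorem~\ref{thm:blmn} with $\alpha=3$ and $k=3/\e$, obtaining a $k$-HST with at least $n^\theta$ leaves. Put $N=\lceil e^{\sqrt{\log n}}\rceil$.

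Suppose that some vertex, with label $r$, has at least $N$ children. Pick one leaf below each child. Their mutual distances lie in $[r/3,r]$, so they form a cluster. Lemma~\ref{lem:cluster} with $E=\sqrt{\log n}$ gives a good set of size at least $\exp(\frac c4(\log\log n)^2)$.

Otherwise, going down from the root, keep at each vertex only the two children with the most leaves below them. Let $\gamma=1/\log_2N$. For $a\ge b\ge0$ we have $a^\gamma+b^\gamma\ge(a+(N-1)b)^\gamma$: equality holds at $a=b$, and the difference of the two sides is nondecreasing in $a$. By induction on the tree, at least $n^{\theta\gamma}=\exp(\Omega(\sqrt{\log n}))$ leaves remain. They form a good set, by induction on the tree and Lemma~\ref{lem:good}(b). Indeed, at a vertex with label $r$ and two children, leaves below different children are at distance $\Delta\ge r/3$, while the leaves below either child have diameter at most $r/k\le\e\Delta$.
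\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Let $D>5$. Apply Theorem~\ref{thm:blmn}, with $\alpha=(D-1)/2$, to the set of points that have no home tree yet. As above, the subset it produces is good in $X$, and Lemma~\ref{lem:extend} gives a home tree for it. If $h$ points remain, this removes at least $h^\theta$ of them, where we may assume $\theta<1$. So $O(n^{1-\theta})$ trees suffice. For $D<5$, the points that share a home tree form a set that is $D$-served in $L_1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Discussion}

We have followed \cite{nt} in imposing \eqref{eq:served} only on pairs that meet $Y$. Some applications ask for an ultrametric that also dominates $d$ on all other pairs. For trees this extra requirement does not change the threshold, by Lemma~\ref{lem:extend}. For ultrametrics it does.

\begin{proposition}
Require in addition that the ultrametric dominate $d$ on all of $X$. Then every $n$-point metric space has a $D$-served subset of size $n^{c(D)}$, $c(D)>0$, when $D>6$. For $D<6$ there are arbitrarily large $n$-point spaces in which all such subsets have size $n^{o(1)}$.
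\end{proposition}
\begin{proof}
For $D>6$, Theorem~\ref{thm:blmn} with $\alpha=(D-2)/2$ gives a subset of polynomial size carrying an ultrametric $\sigma\le m$ with $d\le(D-2)\sigma$. The ultrametric $\rho$ in the proof of Lemma~\ref{lem:extend} then satisfies \eqref{eq:served}, and for all $x\ne x'$,
\[
d(x,x')\le t(x)+(D-2)\sigma(\pi(x),\pi(x'))+t(x')\le\rho(x,x').
\]

For $D<6$, construct the space $B$ of Section~\ref{sec:upper} with $\ell=2$, taking $\Gamma$ to be the path on five vertices. Suppose that a served set contains an induced path $y_1\dots y_5$. The hubs of $y_1y_2$ and $y_4y_5$ are at distance $3$. They are joined by a sequence of steps of length $1/2$, each with one end in the served set. Hence $3\le D/2$, a contradiction. The property in question is hereditary, so the spaces $B_h$ give the result as before.
\end{proof}

Several questions remain. We have not determined the behavior at the critical values $D=3$ and $D=5$. For $11/3\le D<5$, and for trees and $L_p$ throughout $3<D<5$, the two bounds in part 2 of Theorem~\ref{thm:main} are far apart. The construction of Lemma~\ref{lem:W} does not reach $5$, because the hubs must fit in a set of diameter $1$ and yet be separated enough to preserve the lengths of the non-edges. We do not know whether $\exp(\Theta((\log\log n)^2))$ is the right order on the whole interval $(3,5)$, or whether there is another transition inside it.

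\begin{thebibliography}{99}

\bibitem{acefn} I.~Abraham, S.~Chechik, M.~Elkin, A.~Filtser and O.~Neiman. Ramsey spanning trees and their applications. {\em ACM Trans. Algorithms} 16, 2020.

\bibitem{bfn} Y.~Bartal, O.~N.~Fandina and O.~Neiman. Covering metric spaces by few trees. {\em J. Comput. System Sci.} 130, 2022.

\bibitem{dich} Y.~Bartal, N.~Linial, M.~Mendel and A.~Naor. On metric Ramsey-type dichotomies. {\em J. London Math. Soc.} 71, 2005. arXiv:math/0406374.

\bibitem{blmn} Y.~Bartal, N.~Linial, M.~Mendel and A.~Naor. On metric Ramsey-type phenomena. {\em Ann. of Math.} 162:643--709, 2005.

\bibitem{low} Y.~Bartal, N.~Linial, M.~Mendel and A.~Naor. On some low distortion metric Ramsey problems. {\em Discrete Comput. Geom.} 33, 2005. arXiv:math/0406358.

\bibitem{bfm} J.~Bourgain, T.~Figiel and V.~Milman. On Hilbertian subsets of finite metric spaces. {\em Israel J. Math.} 55:147--152, 1986.

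\bibitem{efn} M.~Elkin, A.~Filtser and O.~Neiman. Terminal embeddings. {\em Theoret. Comput. Sci.} 697:1--36, 2017.

\bibitem{erdos} P.~Erd\H{o}s. Some remarks on the theory of graphs. {\em Bull. Amer. Math. Soc.} 53:292--294, 1947.

\bibitem{fz} A.~Filtser and G.~Zuzic. Trees with benefits: stochastic hop-constrained Ramsey-type embeddings with logarithmic expected distortion. arXiv:2612.11460, 2026.

\bibitem{hlw} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. {\em Bull. Amer. Math. Soc.} 43:439--561, 2006.

\bibitem{mn} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. {\em J. Eur. Math. Soc.} 9:253--275, 2007.

\bibitem{nt} A.~Naor and T.~Tao. Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem. {\em Israel J. Math.} 192:489--504, 2012. arXiv:1003.4013.

\bibitem{ppt} A.~Petruschka, N.~Petruschka and E.~Tzalik. Almost tight bounds for tree covers. arXiv:2611.36129, 2026.

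\bibitem{sch} I.~J.~Schoenberg. Metric spaces and positive definite functions. {\em Trans. Amer. Math. Soc.} 44:522--536, 1938.

\bibitem{tz} M.~Thorup and U.~Zwick. Approximate distance oracles. {\em J. ACM} 52:1--24, 2005.

\end{thebibliography}

\end{document}
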